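# ABox Abduction with Fresh Individuals under Repair Semantics: Undecidability and Exact Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

ABox abduction looks for facts whose addition to a knowledge base (KB) makes an observation follow. These facts often have to mention individuals that the KB does not know. For $\mathcal{EL}_\bot$ under classical semantics, the resulting problem is ExpTime-complete. For inconsistent KBs under repair semantics, it has remained open. We prove that the existence of AR-hypotheses in $\mathcal{EL}_\bot$ is undecidable as soon as the trivial hypothesis is excluded or the signature is restricted. This holds for one fixed TBox and for KBs with a single conflict. If hypotheses may not create new conflicts, the problem becomes decidable and 2ExpTime-complete, again for a fixed TBox. We classify every combination of these three requirements under both brave and AR semantics. For DL-Lite, we prove that AR abduction with fresh individuals is decidable even when observations are unions of conjunctive queries.

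## 1 Introduction

Abduction starts from background knowledge and an observation that does not follow from it, and looks for a hypothesis that closes the gap. In *ABox abduction*, the background knowledge is a description logic KB $\langle\mathcal T,\mathcal A\rangle$, the observation $\alpha$ is a fact, and a hypothesis $\mathcal H$ is a set of facts to be added to $\mathcal A$. Typical uses are diagnosis and the explanation of missing query answers [7, 13].

Errors in $\mathcal A$ can make the KB inconsistent. Haak et al. [11] therefore evaluate $\alpha$ over the *repairs* of $\mathcal A\cup\mathcal H$, that is, its maximal consistent subsets. Under *brave* semantics some repair has to entail $\alpha$, and under *AR* semantics all of them do. Their complexity analysis covers hypotheses that speak only about known individuals. However, the cause of an observation is often an object that nobody has recorded.

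**Example 1.** Consider the TBox

$$\begin{gathered}\mathit{Primary}\sqcap\mathit{Standby}\sqsubseteq\bot,\qquad \mathit{Primary}\sqsubseteq\mathit{Server},\qquad \mathit{Standby}\sqsubseteq\mathit{Server},\\ \mathit{Server}\sqcap\mathit{FullDisk}\sqsubseteq\bot,\qquad \mathit{Server}\sqcap\exists\mathit{uses}.\mathit{FullDisk}\sqsubseteq\mathit{Stalled}.\end{gathered}$$

Two logs report $\mathit{Primary}(s)$ and $\mathit{Standby}(s)$, and we observe $\mathit{Stalled}(s)$. Every AR-hypothesis that mentions only $s$ contains the observation itself. With a fresh individual $d$, we get the explanation $\{\mathit{uses}(s,d),\mathit{FullDisk}(d)\}$.

Under classical semantics, fresh individuals are well understood. Koopmann [13], building on the work of Baader et al. on query emptiness [1], shows that signature-restricted abduction in $\mathcal{EL}_\bot$ is ExpTime-complete and that hypotheses of exponential size suffice. For inconsistent KBs, Du et al. [9] compute hypotheses under IAR semantics for rewritable ontologies. They require that no new conflicts arise, a property called *conflict-confinement* in [11]. Bienvenu et al. [4] study how to recover missing answers over DL-Lite KBs by editing the ABox.

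Under brave and AR semantics, all variants of the existence problem without fresh individuals lie in $\Sigma_2^p$ [11, 12]. Fresh individuals, data complexity and conjunctive observations are left open in [11], where it is suspected that the conflict-confining case could become harder. The follow-up paper [12] suggests that the cost of classical abduction would dominate, since there are only exponentially many repairs.

We show that the cost is far higher. Our main results are the following.

1. In $\mathcal{EL}_\bot$, the existence of non-trivial AR-hypotheses and of signature-restricted AR-hypotheses is **undecidable**, even for a fixed TBox and KBs with two repairs (Theorem 9). With one repair, both problems are in ExpTime.
2. Conflict-confinement restores decidability. The problems become **2ExpTime-complete**, in data complexity as well as in combined complexity (Theorem 11).
3. In DL-Lite, signature-restricted AR abduction is **decidable** even for unions of conjunctive queries (Theorem 8).

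Table 1 gives the complete classification for $\mathcal{EL}_\bot$.

| Semantics | Fresh individuals | general | non-trivial | signature | conflict-conf. | conflict-conf. with non-trivial or signature |
|---|---|---|---|---|---|---|
| brave | no [11, 12] | P | NP | NP | $\Sigma_2^p$ | $\Sigma_2^p$ |
| brave | yes | P | P (T13) | **ExpTime** (T13) | **2ExpTime**† (T11) | **2ExpTime**† (T11) |
| AR | no [11, 12] | coNP | $\Sigma_2^p$ | $\Sigma_2^p$ | coNP | $\Sigma_2^p$ |
| AR | yes | coNP | **undecidable**† (T9) | **undecidable**† (T9) | coNP | **2ExpTime**† (T11) |

*Table 1. Existence of hypotheses in $\mathcal{EL}_\bot$. Complexity classes denote completeness, and † marks lower bounds that hold for a fixed TBox. Adding non-triviality to a signature restriction changes no entry.*

Some ingredients come from earlier work. From [11] we take the use of conflicting assertions to give different repairs different tasks, and to imitate a signature restriction. Detecting defects of a grid by colouring its nodes is familiar from the undecidability proof for $\mathcal{ALCF}$ in [1], where the logic itself supplies functional roles and disjunction. We obtain both effects from repairs. Our upper bounds for $\mathcal{EL}_\bot$ lift the type construction of [1, 13] to tuples of types.

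## 2 Preliminaries

### 2.1 The Description Logics $\mathcal{EL}_\bot$ and DL-Lite

Syntax and semantics are standard [3]. An *ABox* is a finite set of assertions $A(x)$ and $r(x,y)$, where $A$ is a concept name and $r$ a role name. An $\mathcal{EL}_\bot$ TBox consists of inclusions between concepts built from $\top$, $\bot$, concept names, $\sqcap$ and $\exists r.C$. Consistency and entailment of assertions are decidable in polynomial time [2].

By DL-Lite we mean DL-Lite$_{\mathcal R}$ [6]. Its *roles* $Q$ are role names and their inverses, and its *basic concepts* $B$ are concept names and concepts $\exists Q$. Axioms have the forms $B\sqsubseteq B'$, $B\sqsubseteq\neg B'$, $Q\sqsubseteq Q'$ and $Q\sqsubseteq\neg Q'$. We write $r^-(x,y)$ for $r(y,x)$.

All TBoxes are assumed to be satisfiable, and we omit the TBox when it is clear from the context. A *homomorphism* from an ABox $\mathcal B$ to an ABox $\mathcal B'$ is a map on individuals that sends each assertion of $\mathcal B$ to one of $\mathcal B'$. In both logics, consistency of $\mathcal B'$ then implies consistency of $\mathcal B$. If the map fixes the individuals of an assertion entailed by $\mathcal B$, then $\mathcal B'$ entails it too.

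The TBoxes in our two main reductions have only concept names and $\bot$ on right-hand sides, so they can be read as Datalog rules. An ABox *derives* the assertions obtained by applying the rules that have a concept name on the right. It is consistent iff the result violates no rule with $\bot$. In that case it entails exactly the derived assertions.

### 2.2 Repair Semantics

Let $\mathcal K=\langle\mathcal T,\mathcal A\rangle$. A *repair* is a maximal consistent subset of $\mathcal A$, and a *conflict* is a minimal inconsistent one. Every consistent subset extends to a repair. We write $\mathcal K\models_{\rm brave}\alpha$ if some repair entails $\alpha$ [5], and $\mathcal K\models_{\rm AR}\alpha$ if all repairs do [14].

## 3 ABox Abduction with Fresh Individuals

We use the framework of [11], without its restriction on individuals. Except in Section 4, observations are concept assertions.

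**Definition 2.** Let $\mathcal S\in\{\text{brave},\text{AR}\}$. An *$\mathcal S$-abduction problem* consists of an inconsistent KB $\mathcal K=\langle\mathcal T,\mathcal A\rangle$ and an observation $\alpha$ with $\mathcal K\not\models_{\mathcal S}\alpha$. Let $N$ be the set of individuals in $\mathcal K$ and $\alpha$. All other individuals are *fresh*. An *$\mathcal S$-hypothesis* is any ABox $\mathcal H$ with $\langle\mathcal T,\mathcal A\cup\mathcal H\rangle\models_{\mathcal S}\alpha$.

**Definition 3.** A hypothesis $\mathcal H$ is

1. *non-trivial* if $\alpha\notin\mathcal H$,
2. *$\Sigma$-restricted*, for a given signature $\Sigma$, if every symbol of $\mathcal H$ other than a fresh individual is in $\Sigma$, and
3. *conflict-confining* if $\mathcal A\cup\mathcal H$ and $\mathcal A$ have the same conflicts.

The *existence problem* asks for a hypothesis with a prescribed set of these properties.

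We may always assume that $\mathcal H\cap\mathcal A=\emptyset$, and that $\mathcal H$ uses only concept and role names from $\mathcal T$ and $\alpha$. Our lower bounds hold with $N\subseteq\Sigma$. They therefore also apply if signatures do not constrain individuals at all, as in [13].

The next lemma collects two facts that are, in essence, observed in [11].

**Lemma 4.**

1. If $\mathcal H$ is an AR-hypothesis and $\mathcal W\subseteq\mathcal A\cup\mathcal H$ is consistent, then $\mathcal W\cup\{\alpha\}$ is consistent.
2. An ABox $\mathcal H$ disjoint from $\mathcal A$ is conflict-confining iff $\mathcal R\cup\mathcal H$ is consistent for every repair $\mathcal R$ of $\mathcal K$. These sets are then the repairs of $\mathcal A\cup\mathcal H$.

*Proof.* (1) The set $\mathcal W$ lies in a repair, and this repair entails $\alpha$.

(2) If $\mathcal H$ is conflict-confining, any conflict inside $\mathcal R\cup\mathcal H$ would lie inside $\mathcal R$, which is impossible. Conversely, let all sets $\mathcal R\cup\mathcal H$ be consistent, and let $\mathcal C$ be a conflict of $\mathcal A\cup\mathcal H$. Then $\mathcal C\cap\mathcal A$ lies in no repair, so it is inconsistent, and $\mathcal C\subseteq\mathcal A$ by minimality. The last statement holds because every consistent subset of $\mathcal A\cup\mathcal H$ lies in some $\mathcal R\cup\mathcal H$. ∎

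### 3.1 Effect of Fresh Individuals

A general brave-hypothesis, a general AR-hypothesis or a conflict-confining AR-hypothesis exists iff $\{\alpha\}$ is one [11, Section 3.1]. The proofs of these facts apply to arbitrary ABoxes $\mathcal H$. Hence the three corresponding entries of Table 1 do not change. Nothing new happens for a single repair either.

**Proposition 5.** If $\mathcal K$ has only one repair $\mathcal R$, then a non-trivial or $\Sigma$-restricted AR-hypothesis exists iff a conflict-confining one with the same properties exists.

*Proof.* Given an AR-hypothesis $\mathcal H$, extend $\mathcal R$ to a repair $\mathcal R\cup\mathcal H'$ of $\mathcal A\cup\mathcal H$, where $\mathcal H'\subseteq\mathcal H\setminus\mathcal A$. By Lemma 4(2), $\mathcal H'$ is a conflict-confining AR-hypothesis. The converse is immediate. ∎

This case is classical abduction over $\mathcal R$, which is in ExpTime for $\mathcal{EL}_\bot$ (see Lemma 10). The classical algorithm shrinks a hypothesis by merging individuals of equal type. With several repairs, merging is no longer safe, because repairs can tell one individual from two.

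**Example 6.** Let $\mathcal T=\{P_1\sqcap P_2\sqsubseteq\bot,\ \exists r.P_1\sqcap\exists r.P_2\sqsubseteq\mathit{Err}\}$ and

$$\mathcal B=\{r(a,b),P_1(b),P_2(b)\},\qquad \mathcal B'=\mathcal B\cup\{r(a,c),P_1(c),P_2(c)\}.$$

There are homomorphisms in both directions, but only $\mathcal B'$ has a repair that entails $\mathit{Err}(a)$.

## 4 The Case of DL-Lite

In this section, the observation may be any Boolean union of conjunctive queries (UCQ), possibly with individual names. Let $k$ bound the number of atoms in each of its disjuncts, and let $\rho$ be the number of roles over the role names in $\mathcal K$ and $\alpha$.

Each repair needs at most $k$ assertions to entail $\alpha$. It is tempting to give each such set its own fresh individuals. This is unsound, since the copies can remove conflicts and thereby create new repairs. We show that sharing matters only on a bounded set of individuals.

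A *port* of an ABox $\mathcal B$ is a pair $(x,Q)$. Its *neighbours* are the individuals $y$ with $Q(x,y)\in\mathcal B$. A port is *$\theta$-narrow* if it has at most $\theta$ neighbours. Let $X_\theta$ contain the individuals reachable from $N$ in at most $k$ steps, where a step leads from $x$ to a neighbour of a $\theta$-narrow port $(x,Q)$.

**Lemma 7.** There is a computable function $f$ such that every ABox $\mathcal B$ over the given roles has a threshold $\theta\le f(|N|,\rho,k)$ with $(\rho+1)|X_\theta|\le\theta$.

**Theorem 8.** For DL-Lite and UCQ observations, the existence problem for $\Sigma$-restricted AR-hypotheses is decidable. If such a hypothesis exists, then there is one whose size is bounded by a computable function of the input.

*Proof sketch.* Apply Lemma 7 to $\mathcal A\cup\mathcal H$. Take each small consistent subset that entails $\alpha$, keep the part reached from $N$ through narrow ports, and replace the rest by a private copy. The copies are attached only at ports with many neighbours outside $X_\theta$. So whatever a new repair does on $X_\theta$, an old repair can do as well. The full proof is in Appendix A. ∎

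## 5 The Case of $\mathcal{EL}_\bot$

We begin with the main result. Its proof uses two repairs of the given KB. One forces the hypothesis to build a finite structure whose nodes carry two colours. In the other, the colours become incompatible, and the test of Example 6 forces the structure to be a grid.

**Theorem 9.** For $\mathcal{EL}_\bot$, the existence problem for AR-hypotheses that are non-trivial, $\Sigma$-restricted, or both, is RE-complete and hence undecidable. This holds in each of the following settings:

1. the TBox, the observation and the concept and role names in $\Sigma$ are fixed, and the ABox has exactly one conflict and two repairs;
2. the ABox is fixed and has two assertions.

*Proof sketch.* A *tiling system* consists of a finite set $\Gamma$ of tiles, relations $\mathit{Hor},\mathit{Ver}\subseteq\Gamma^2$ and sets $\mathit{Right},\mathit{Top}\subseteq\Gamma$. Tiles related by $\mathit{Hor}$ agree on membership in $\mathit{Top}$, and tiles related by $\mathit{Ver}$ agree on membership in $\mathit{Right}$.

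An *input* is a word $w=w_0\dots w_k$ over $\Gamma$ with $w_i\notin\mathit{Right}$ for $i<k$. A *tiling for $w$* is a map $\tau:\{0,\dots,m\}\times\{0,\dots,n\}\to\Gamma$ with $m\ge k$ such that

- $\tau(i,0)=w_i$ for $i\le k$,
- horizontally and vertically adjacent tiles are related by $\mathit{Hor}$ and $\mathit{Ver}$, respectively, and
- $\tau(i,j)\in\mathit{Right}$ iff $i=m$, and $\tau(i,j)\in\mathit{Top}$ iff $j=n$.

The usual encoding of Turing machine configurations by rows [10] shows that the existence of a tiling is RE-hard. With a universal machine, this holds for a fixed system. If the system is part of the input, it holds for $k=0$.

Abbreviate $P_i:=\exists p_i.\mathit{Test}$ for $i=1,2$. Let $E_h(t)=\{\top\}$ if $t\in\mathit{Right}$, and $E_h(t)=\{\exists h.\mathit{Ok}_{t'}\mid(t,t')\in\mathit{Hor}\}$ otherwise. Define $E_v(t)$ in the same way from $v$, $\mathit{Top}$ and $\mathit{Ver}$. The TBox has the following axioms, for all tiles $t\ne t'$.

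- **(U1)** $\mathit{Run}\sqcap\mathit{Test}\sqsubseteq\bot$, $\quad P_1\sqcap P_2\sqsubseteq\bot$, $\quad\mathit{Test}\sqcap\mathit{Err}\sqcap\mathit{Goal}\sqsubseteq\bot$.
- **(U2)** $\mathit{Tile}_t\sqcap\exists p_1.\mathit{Run}\sqcap\exists p_2.\mathit{Run}\sqcap C\sqcap D\sqsubseteq\mathit{Ok}_t$ for $C\in E_h(t)$ and $D\in E_v(t)$.
- **(U3)** $\mathit{Run}\sqcap\mathit{Ok}_t\sqsubseteq\mathit{Goal}$, $\quad\mathit{Test}\sqcap\mathit{Live}\sqsubseteq\mathit{Goal}$.
- **(U4)** $\exists r.P_1\sqcap\exists r.P_2\sqsubseteq\mathit{Err}$ for $r\in\{h,v\}$, $\quad\exists h.\exists v.P_1\sqcap\exists v.\exists h.P_2\sqsubseteq\mathit{Err}$, $\quad\mathit{Tile}_t\sqcap\mathit{Tile}_{t'}\sqsubseteq\mathit{Err}$.
- **(U5)** $\mathit{Run}\sqsubseteq\mathit{Err}$, $\quad\mathit{Ok}_t\sqsubseteq\mathit{Err}$, $\quad\exists r.\mathit{Err}\sqsubseteq\mathit{Err}$ for $r\in\{h,v,p_1,p_2\}$.

With $c_0=a$, the ABox is

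$$\mathcal A_w=\{\mathit{Run}(a),\mathit{Test}(a)\}\cup\{\mathit{Tile}_{w_i}(c_i),\,p_1(c_i,a)\mid i\le k\}\cup\{h(c_i,c_{i+1})\mid i<k\}.$$

The observation is $\mathit{Goal}(a)$. Let $\Sigma_0$ consist of $h,v,p_1,p_2,\mathit{Live}$, all $\mathit{Tile}_t$, and the individuals in $N$. Appendix B.1 proves that a tiling for $w$ yields a $\Sigma_0$-restricted AR-hypothesis, and that every non-trivial AR-hypothesis yields a tiling for $w$. ∎

In particular, no computable function bounds the size of a smallest hypothesis. The reduction depends on conflicts that the hypothesis itself creates. Without them, only the repairs of $\mathcal K$ matter, and individuals can be merged if they have the same type in each of these repairs.

Call an assertion *admissible* if it is not in $\mathcal A$ and respects the required signature restriction and non-triviality. Let $\mathit{sub}$ consist of the subconcepts of $\mathcal T$ and the concept name in $\alpha$.

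**Lemma 10.** Let $\mathcal R_1,\dots,\mathcal R_m\subseteq\mathcal A$. For each map $s:N\to(2^{\mathit{sub}})^m$, one can compute a set $\mathcal H_s$ of admissible assertions with at most $2^{|\mathit{sub}|m}$ fresh individuals, in time polynomial in this number and the input, such that the following holds. If $\mathcal H$ consists of admissible assertions and all $\mathcal R_j\cup\mathcal H$ are consistent, then for some $s$

1. all $\mathcal R_j\cup\mathcal H_s$ are consistent, and
2. there is a homomorphism from $\mathcal H$ to $\mathcal H_s$ that fixes $N$.

Taking the repairs of $\mathcal K$ as $\mathcal R_1,\dots,\mathcal R_m$ gives an algorithm that is exponential in the number of repairs. This is optimal, even for a fixed TBox.

**Theorem 11.** For $\mathcal{EL}_\bot$, the existence problem is 2ExpTime-complete for

1. conflict-confining brave-hypotheses, with or without non-triviality and $\Sigma$-restriction, and
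2. conflict-confining AR-hypotheses that are non-trivial, $\Sigma$-restricted, or both.

Hardness holds when the TBox, the observation and the concept and role names in $\Sigma$ are fixed.

*Proof sketch.* Membership follows from Lemmata 4 and 10. For hardness, the hypothesis describes a computation tree of an alternating Turing machine with exponential space. Each repair of the ABox selects a six-state automaton that searches this tree for one kind of error, such as a wrong read at one particular tape cell. The transitions of the automaton are computed by circuits stored in the ABox. An error produces a new conflict. The full proof is in Appendix B.3. ∎

**Corollary 12.** In all cases of Theorem 11, hypotheses of doubly exponential size suffice. There is a fixed TBox for which this size is necessary.

Two cases under brave semantics remain. Tractability of the first was anticipated in [11].

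**Theorem 13.** For $\mathcal{EL}_\bot$, the existence problem is

1. P-complete for non-trivial brave-hypotheses, and
2. ExpTime-complete for $\Sigma$-restricted brave-hypotheses, with or without non-triviality, and NP-complete in data complexity.

## 6 Conclusion and Outlook

We have determined the complexity of the existence problem in $\mathcal{EL}_\bot$ with fresh individuals for all combinations of non-triviality, signature restriction and conflict-confinement. Without fresh individuals, AR abduction with the first two properties has the same complexity whether or not new conflicts are allowed. With fresh individuals, this choice separates an undecidable problem from a decidable one. Fixing the ontology removes neither undecidability nor 2ExpTime-hardness.

For DL-Lite with UCQ observations we have proved decidability only. The bound from Lemma 7 is enormous, and we do not know the exact complexity. It is also open whether some requirement weaker than conflict-confinement keeps $\mathcal{EL}_\bot$ decidable. Consistency of the hypothesis with just one repair is not enough, since the hypotheses built for Theorem 9 have this property.

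## A Full Proofs for Section 4

An assertion $A(x)$ *gives* $x$ the basic concept $A$. An assertion $Q(x,y)$ gives $x$ the basic concept $\exists Q$ and gives the pair $(x,y)$ the role $Q$. We use two standard facts about DL-Lite [6].

- **(D1)** An ABox is inconsistent iff it gives some individual basic concepts $B,B'$ with $\mathcal T\models B\sqsubseteq\neg B'$, or gives some pair roles $Q,Q'$ with $\mathcal T\models Q\sqsubseteq\neg Q'$. The two concepts or roles may be equal.
- **(D2)** If a consistent ABox entails $\alpha$, then so does a subset with at most $k$ assertions.

**Proof of Lemma 7.** We grow a forest whose nodes are labelled with individuals. Initially it has one root for each element of $N$. Each node of depth less than $k$ has one *slot* per role, which is open when the node is created. Let $m$ denote the current number of nodes. Repeat the following step while possible: choose a node, labelled $x$, with an open slot $Q$ such that $(x,Q)$ has at most $(\rho+1)m$ neighbours. Close the slot and give the node one child for each neighbour.

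Let $o_d$ be the number of open slots at depth $d$. A step at depth $d$ lowers $o_d$ and changes no $o_e$ with $e<d$. Hence $(o_0,\dots,o_{k-1})$ decreases lexicographically, and the process stops.

To bound $m$, forget the ABox and let each step choose any open slot and any number of children up to $(\rho+1)m$. The runs of this process form a finitely branching tree without infinite branches, which depends only on $|N|$, $\rho$ and $k$. By König's lemma the tree is finite, so it can be computed. Let $f(|N|,\rho,k)$ be $\rho+1$ times the largest value of $m$ in it.

When the original process stops, put $\theta=(\rho+1)m$. Suppose a node of depth $d<k$ is labelled $x$ and $(x,Q)$ is $\theta$-narrow. Then its slot $Q$ is closed, so all neighbours of $(x,Q)$ label nodes of depth $d+1$. By induction, every element of $X_\theta$ is a label. Thus $|X_\theta|\le m$. ∎

**Proof of Theorem 8.** Let $\mathcal H$ be a $\Sigma$-restricted AR-hypothesis and $\mathcal B=\mathcal A\cup\mathcal H$. Take $\theta$ from Lemma 7 and write $X=X_\theta$.

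Call $S\subseteq\mathcal B$ a *support* if it is consistent, entails $\alpha$ and has at most $k$ assertions. Its *core* is the least set of individuals that contains $N$ and satisfies the following: if $x$ is in the core, $Q(x,y)\in S$ and $(x,Q)$ is $\theta$-narrow in $\mathcal B$, then $y$ is in the core. Since $|S|\le k$, the core is contained in $X$.

Obtain $S^*$ from $S$ by injectively renaming the individuals outside the core to new *private* individuals. Supports that yield the same result up to the names of private individuals share one copy $S^*$. Different copies have no private individual in common. Each $S^*$ is consistent and entails $\alpha$.

Let $\mathcal H'$ be the union of all copies, minus $\mathcal A$. Assertions of $\mathcal A$ are not affected by the renaming, so $\mathcal H'$ is $\Sigma$-restricted. Its size is bounded by a computable function of $|X|$, $k$ and the number of names in the input.

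We show that every repair $\mathcal R'$ of $\mathcal A\cup\mathcal H'$ entails $\alpha$. Let $\mathcal W_0$ consist of the assertions of $\mathcal R'$ without private individuals. Then $\mathcal W_0\subseteq\mathcal B$, and all its individuals are in $X$.

Consider the ports $(x,Q)$ with $x\in X$ for which $\mathcal R'$ contains some $Q(x,y)$ with $y$ private. There are at most $\rho|X|$ of them. By the definition of cores, none is $\theta$-narrow in $\mathcal B$. So each has more than $(\rho+1)|X|$ neighbours in $\mathcal B$, of which more than $\rho|X|$ lie outside $X$. We can therefore choose pairwise distinct neighbours $y_{x,Q}\notin X$ for these ports. Let $\mathcal W\subseteq\mathcal B$ consist of $\mathcal W_0$ and all assertions $Q(x,y_{x,Q})$.

Fixing $X$ and mapping each $y_{x,Q}$ to a corresponding private individual is a homomorphism from $\mathcal W$ to $\mathcal R'$. Hence $\mathcal W$ is consistent and extends to a repair $\mathcal R$ of $\mathcal B$. This repair entails $\alpha$, so by (D2) it contains a support $S$.

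We check with (D1) that $\mathcal R'\cup S^*$ is consistent.

- A basic concept that $\mathcal R'$ gives to some $x\in X$ is also given to $x$ by $\mathcal W$. One that $S^*$ gives to $x$ is also given by $S$. The same holds for the roles of pairs in $X^2$. As $\mathcal W\cup S\subseteq\mathcal R$, there is no violation on $X$.
- All assertions of $\mathcal A\cup\mathcal H'$ that mention a given private individual belong to a single copy, which is consistent. So no violation involves a private individual.

By maximality, $S^*\subseteq\mathcal R'$, so $\mathcal R'$ entails $\alpha$. Thus $\mathcal H'$ is an AR-hypothesis. To decide existence, test all ABoxes up to the size bound. ∎

## B Full Proofs for Section 5

### B.1 Proof of Theorem 9

Membership in RE follows by enumerating and testing ABoxes. For hardness, we use the construction from Section 5. The only conflict of $\mathcal A_w$ is $\{\mathit{Run}(a),\mathit{Test}(a)\}$, since $p_2$ and $\mathit{Live}$ do not occur in it. Neither of its two repairs entails $\mathit{Goal}(a)$, so we have an AR-abduction problem. Every $\Sigma_0$-restricted hypothesis is non-trivial, so Claims 14 and 15 cover all three variants.

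**Claim 14.** If $w$ has a tiling, then there is a $\Sigma_0$-restricted AR-hypothesis.

*Proof.* Let $\tau$ be a tiling. Choose distinct individuals $x_{ij}$ for its positions, with $x_{i0}=c_i$ for $i\le k$. Let $\mathcal G$ consist of $\mathit{Live}(a)$ and, wherever the indices are in range,

$$\mathit{Tile}_{\tau(i,j)}(x_{ij}),\quad p_1(x_{ij},a),\quad p_2(x_{ij},a),\quad h(x_{ij},x_{i+1,j}),\quad v(x_{ij},x_{i,j+1}).$$

Put $\mathcal H=\mathcal G\setminus\mathcal A_w$. Then $\mathcal A_w\cup\mathcal H=\mathcal G\cup\{\mathit{Run}(a),\mathit{Test}(a)\}$. Let $\mathcal R$ be a repair of this ABox.

Suppose $\mathit{Test}(a)\notin\mathcal R$. Every axiom in (U1) needs $\mathit{Test}$, so $\mathcal G\cup\{\mathit{Run}(a)\}$ is consistent and equals $\mathcal R$. By downward induction on $i+j$, (U2) derives $\mathit{Ok}_{\tau(i,j)}(x_{ij})$. Then (U3) derives $\mathit{Goal}(a)$.

Suppose $\mathit{Test}(a)\in\mathcal R$. Then $\mathit{Run}(a)\notin\mathcal R$, so no $\mathit{Run}$- or $\mathit{Ok}_t$-assertion is derived. In $\mathcal G$, each individual has one tile, and $h$ and $v$ are functional and commute. An axiom in (U4) could therefore apply only if some individual satisfied $P_1\sqcap P_2$, which consistency of $\mathcal R$ excludes. Hence $\mathit{Err}$ is derived nowhere. Adding $\mathit{Live}(a)$ affects only $\mathit{Goal}$ and thus preserves consistency. By maximality $\mathit{Live}(a)\in\mathcal R$, and (U3) derives $\mathit{Goal}(a)$. ◁

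**Claim 15.** If there is a non-trivial AR-hypothesis, then $w$ has a tiling.

*Proof.* Let $\mathcal H$ be such a hypothesis and $\mathcal B=\mathcal A_w\cup\mathcal H$. Call $x$ *reachable* if $\mathcal B$ has a possibly empty path of $h$- and $v$-assertions from $a$ to $x$. Call $\mathcal D\subseteq\mathcal B$ *mild* if

- it contains neither $\mathit{Run}(a)$ nor any $\mathit{Test}$-, $\mathit{Live}$- or $\mathit{Goal}$-assertion, and
- no individual has both an outgoing $p_1$-assertion and an outgoing $p_2$-assertion in $\mathcal D$.

*Step 1: if $x$ is reachable and $\mathcal D$ is mild, then $\mathcal D\cup\{\mathit{Test}(a)\}$ does not derive $\mathit{Err}(x)$.*

Suppose it does. Let $\mathcal W$ consist of $\mathcal D$, $\mathit{Test}(a)$ and a path from $a$ to $x$. In $\mathcal W$, only $a$ satisfies $\mathit{Test}$, neither $\mathit{Run}(a)$ nor $\mathit{Goal}(a)$ is derived, and no individual satisfies $P_1\sqcap P_2$. So $\mathcal W$ is consistent. By (U5) it derives $\mathit{Err}(a)$. Then $\mathcal W\cup\{\mathit{Goal}(a)\}$ is inconsistent, contradicting Lemma 4(1).

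*Step 2: every reachable $x$ has the following properties.*

- (a) $\mathcal B$ contains no assertion $\mathit{Ok}_t(x)$.
- (b) If $p_i(x,z),\mathit{Run}(z)\in\mathcal B$, then $z=a$.
- (c) $\mathcal B$ contains at most one assertion $\mathit{Tile}_t(x)$.
- (d) If $r\in\{h,v\}$ and $r(x,y),r(x,y'),p_1(y,a),p_2(y',a)\in\mathcal B$, then $y=y'$.
- (e) If $h(x,y),v(y,z),v(x,y'),h(y',z'),p_1(z,a),p_2(z',a)\in\mathcal B$, then $z=z'$.

In each case, the assertions of a counterexample form a mild set. Together with $\mathit{Test}(a)$, they derive $\mathit{Err}(x)$ by (U4) or (U5), contradicting Step 1.

*Step 3: extracting the tiling.*

Let $\mathcal R$ be a repair of $\mathcal B$ that contains $\mathit{Run}(a)$. It entails $\mathit{Goal}(a)$, but contains neither $\mathit{Goal}(a)$ nor $\mathit{Test}(a)$. So it derives some $\mathit{Ok}_t(a)$.

Call $x$ *good* if it is reachable and $\mathcal R$ derives some $\mathit{Ok}_t(x)$. By (a), this assertion is derived by (U2). By (c), the tile $t$ is unique, and we denote it by $t(x)$. By (b), $\mathcal B$ contains $p_1(x,a)$ and $p_2(x,a)$.

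If $t(x)\notin\mathit{Right}$, then (U2) provides a good $h$-successor $y$ with $(t(x),t(y))\in\mathit{Hor}$, whose $\mathit{Ok}$-assertion is derived at an earlier stage than that of $x$. By (d), it is the only good $h$-successor of $x$, and we denote it by $h(x)$. Define $v(x)$ in the same way if $t(x)\notin\mathit{Top}$.

If $t(x)\notin\mathit{Right}\cup\mathit{Top}$, then $t(h(x))\notin\mathit{Top}$ and $t(v(x))\notin\mathit{Right}$, by our assumption on tiling systems. So $v(h(x))$ and $h(v(x))$ are both defined. By (e), they are equal.

Stages decrease along $h$ and $v$. Hence there are least $m$ and $n$ with $t(h^m(a))\in\mathit{Right}$ and $t(v^n(a))\in\mathit{Top}$. Put $x_{i0}=h^i(a)$ and $x_{0j}=v^j(a)$. For $i<m$ and $j<n$, put

$$x_{i+1,j+1}=v(x_{i+1,j})=h(x_{i,j+1}).$$

By induction on $i+j$, this is well defined, and $t(x_{ij})$ is in $\mathit{Right}$ iff $i=m$ and in $\mathit{Top}$ iff $j=n$. Indeed, $v$ preserves membership in $\mathit{Right}$, and $h$ preserves membership in $\mathit{Top}$. Set $\tau(i,j)=t(x_{ij})$.

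It remains to check the input. We have $x_{00}=c_0$. If $x_{i0}=c_i$, then $\tau(i,0)=w_i$ by (c). If moreover $i<k$, then $w_i\notin\mathit{Right}$, so $i<m$. Now (d), with $y=c_{i+1}$ and $y'=x_{i+1,0}$, gives $x_{i+1,0}=c_{i+1}$. Thus $\tau$ is a tiling for $w$. ◁

A fixed tiling system gives setting (1). For setting (2), let the system vary and take $k=0$. Use the ABox $\{\mathit{Run}(a),\mathit{Test}(a)\}$, and keep $\mathit{Run}\sqcap\mathit{Ok}_t\sqsubseteq\mathit{Goal}$ only for $t=w_0$. The proofs are unchanged, except that $t(a)=w_0$ now follows from this axiom. ∎

### B.2 Proof of Lemma 10

We ignore assertions whose concept or role name does not occur in $\mathcal T$ or $\alpha$. A *type* is a set $\{C\in\mathit{sub}\mid d\in C^{\mathcal I}\}$, where $\mathcal I$ is a model of $\mathcal T$ and $d$ is one of its elements. By the canonical model property of $\mathcal{EL}_\bot$ [2], a subset of $\mathit{sub}$ is a type iff its conjunction is satisfiable and it contains all members of $\mathit{sub}$ that subsume this conjunction. This can be checked in polynomial time.

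Given an assignment $\tau$ of types to individuals, $A(x)$ *fits* if $A\in\tau(x)$. An assertion $r(x,y)$ *fits* if, for all $\exists r.C\in\mathit{sub}$, $C\in\tau(y)$ implies $\exists r.C\in\tau(x)$.

An ABox whose assertions all fit is consistent. To see this, take the disjoint union of one model per individual $x$, with an element $d_x$ of type $\tau(x)$. Add an $r$-edge from $d_x$ to $d_y$ for each assertion $r(x,y)$. By induction on $C\in\mathit{sub}$, the new edges do not change the extension of $C$. So we obtain a model of the ABox and $\mathcal T$.

A *profile* is an $m$-tuple of types. If some value of $s$ is not a profile, let $\mathcal H_s=\emptyset$. Otherwise, give each $x\in N$ the profile $s(x)$, and introduce one fresh individual for each profile. Let $\mathcal H_s$ contain all admissible assertions over these individuals that fit in each of the $m$ coordinates.

Now let $\mathcal H$ be as in the lemma, and choose a model $\mathcal I_j$ of $\mathcal T$ and $\mathcal R_j\cup\mathcal H$ for each $j$. The types of an individual in $\mathcal I_1,\dots,\mathcal I_m$ form a profile. Let $s$ assign these profiles to $N$. All assertions of $\mathcal R_j\cup\mathcal H_s$ fit in coordinate $j$, which proves (1).

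For (2), fix $N$ and map each fresh individual of $\mathcal H$ to the fresh individual for its profile. The image of each assertion of $\mathcal H$ is admissible and fits in all coordinates, so it belongs to $\mathcal H_s$. ∎

### B.3 Proof of Theorem 11 and Corollary 12

**Membership.** Compute the repairs $\mathcal R_1,\dots,\mathcal R_m$ of $\mathcal K$, where $m\le2^{|\mathcal A|}$. For each of the $2^{|\mathit{sub}|m|N|}$ maps $s$, check that all $\mathcal R_j\cup\mathcal H_s$ are consistent, and that some of them (brave) or all of them (AR) entail $\alpha$. This is sound by Lemma 4(2). It is complete by Lemma 10, since homomorphisms fixing $N$ preserve entailment of $\alpha$. The running time and the size of $\mathcal H_s$ are doubly exponential.

**The source problem.** We use alternating Turing machines with $2^n$ tape cells, numbered modulo $2^n$. A machine starts at cell $0$ of a blank tape, in a non-final state. A transition specifies a source state, a symbol read, a target state, a symbol written and a move $\pm1$.

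For each state $q$ and symbol $\sigma$, there are two sets $\delta_1(q,\sigma)$ and $\delta_2(q,\sigma)$ of transitions from $q$ that read $\sigma$. Inductively, a configuration is *accepted* if its state is final, or if each of the two sets contains a transition to an accepted configuration. Existential states are the case $\delta_1=\delta_2$. Given a machine $M$ and $n$ in unary, deciding whether the initial configuration is accepted is 2ExpTime-hard [8].

**Computation trees.** We use polynomially many *letters*:

- a root letter $\ell_0$, of *side* $0$;
- *headers* $(i,t)$, where $i\in\{1,2\}$ and the transition $t$ belongs to a set $\delta_i(q,\sigma)$;
- *bit letters* $(i,t,j,b,c)$, where $i\in\{1,2\}$, $t$ is a transition, $1\le j\le n$ and $b,c\in\{0,1\}$.

In the last two cases the side is $i$. A bit letter says that bit $j$ of the head position is $b$, with the least significant bit first, and that the incoming carry is $c$. Its *new bit* is $b\oplus c$. Its *outgoing carry* is $c\wedge b$ if $t$ moves by $+1$, and $c\wedge\neg b$ otherwise. The *leaf letters* are the bit letters with $j=n$ whose transition has a final target state.

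The *legal successors* of a letter, of either side, are as follows.

- After $\ell_0$: the headers whose source state is initial.
- After a header for $t$: the bit letters for $t$ with $j=1$ and $c=1$.
- After a bit letter for $t$ at position $j<n$: the bit letters for $t$ at position $j+1$ whose incoming carry is the outgoing carry.
- After a bit letter for $t$ at position $n$: the headers whose source state is the target state of $t$.

A *tree* is a finite tree labelled with letters, whose root is labelled $\ell_0$. A node with a leaf letter has no children. Every other node has one child of side $1$ and one of side $2$. A tree is *clean* if no downward path spells a word in one of the following languages.

- **(F1)** The word $\ell\ell'$, for each pair such that $\ell'$ is not a legal successor of $\ell$.
- **(F2)** $X\,Y^*Z$, for each position $j$ and bit $e$. Here $X$ contains the bit letters at position $j$ with new bit $e$, and also $\ell_0$ if $e=0$. The set $Y$ contains all letters other than bit letters at position $j$. The set $Z$ contains the bit letters at position $j$ with $b\ne e$.
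- **(F3)** $\mathit{Wr}\;\mathit{Eq}^*\,(\mathit{Hd}\;\mathit{Eq}^*\,\mathit{Ne}\;\mathit{Bit}^*)^*\,\mathit{Rd}\;\mathit{Eq}^*\,\mathit{Eq}_n$, for each address $u\in\{0,1\}^n$ and symbol $\sigma$.

In (F3), $\mathit{Hd}$ and $\mathit{Bit}$ are the sets of headers and bit letters. The set $\mathit{Wr}$ contains the headers that write $\sigma$, and also $\ell_0$ if $\sigma$ is the blank. The set $\mathit{Rd}$ contains the headers that read a symbol other than $\sigma$. The sets $\mathit{Eq}$ and $\mathit{Ne}$ contain the bit letters with $b=u_j$ and $b\ne u_j$, respectively. Finally, $\mathit{Eq}_n$ contains the letters of $\mathit{Eq}$ at position $n$.

**Claim 16.** $M$ accepts iff there is a clean tree. Every branch of a clean tree describes a computation of $M$ that ends in a final state.

*Proof.* A branch avoids (F1) iff it consists of $\ell_0$ followed by *blocks* with matching states and correct carries. Each block is a header followed by $n$ bit letters, whose bits $b$ spell an address.

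Such a branch avoids (F2) iff the first address is $0$ and each later address results from the previous one by the move of the previous transition. It avoids (F3) iff each block reads the symbol last written at its address, or the blank if none was written. So the branches that avoid all three kinds of languages are exactly those describing computations.

In a clean tree, the root and each node that ends a block thus determine a configuration. At a leaf, its state is final. Otherwise, the two children are headers with transitions from $\delta_1$ and $\delta_2$ that apply to this configuration. By induction from the leaves, all these configurations are accepted.

Conversely, an accepting computation tree yields a clean tree. Write a block for each transition, and duplicate the subtree at each bit letter so that both sides occur. ◁

Each language in (F1)–(F3) is accepted by a nondeterministic automaton with states $0,\dots,5$, initial state $0$ and final state $5$, which has no outgoing transitions. For (F3), the transitions are

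$$0\xrightarrow{\mathit{Wr}}1,\quad 1\xrightarrow{\mathit{Eq}}1,\quad 1,3\xrightarrow{\mathit{Hd}}2,\quad 2\xrightarrow{\mathit{Eq}}2,\quad 2\xrightarrow{\mathit{Ne}}3,\quad 3\xrightarrow{\mathit{Bit}}3,\quad 1,3\xrightarrow{\mathit{Rd}}4,\quad 4\xrightarrow{\mathit{Eq}}4,\quad 4\xrightarrow{\mathit{Eq}_n}5.$$

The other two cases need only the states $0$, $1$ and $5$.

Index these automata as $\mathfrak A_z$ by bit strings $z$ of a fixed polynomial length, which encode the case and its parameters. Strings that encode nothing denote the automaton without transitions. Whether $\mathfrak A_z$ has a transition $(s,\ell,s')$ can be decided in polynomial time. So we can construct, in polynomial time, a Boolean circuit over the bits of $z$ with a gate $g_{s,\ell,s'}$ that is true iff this transition exists. We use literal gates, OR gates and binary AND gates.

We also treat each letter as a propositional variable and add three gates:

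$$g_{\rm none}=\bigwedge_\ell\neg\ell,\qquad g_{\rm some}=\bigvee_\ell\neg\ell,\qquad g_{\rm all}=\bigwedge_\ell\ell.$$

**The knowledge base.** The *kind* $K_\ell$ of a letter $\ell$ of side $i$ is the concept name $\mathit{Leaf}_i$ if $\ell$ is a leaf letter, and $\mathit{Inner}_i$ otherwise. In the following fixed TBox, $i\in\{0,1,2\}$, $s,s'\in\{0,\dots,4\}$, and $K$ ranges over the six kind names.

- **(C1)** $\mathit{True}\sqcap\mathit{False}\sqsubseteq\bot$, $\quad\exists\mathit{pos}.\mathit{True}\sqsubseteq\mathit{On}$, $\quad\exists\mathit{neg}.\mathit{False}\sqsubseteq\mathit{On}$, $\quad\exists\mathit{or}.\mathit{On}\sqsubseteq\mathit{On}$, $\quad\exists\mathit{and}_1.\mathit{On}\sqcap\exists\mathit{and}_2.\mathit{On}\sqsubseteq\mathit{On}$.
- **(C2)** $\exists\mathit{lab}.\mathit{Leaf}_i\sqsubseteq\mathit{Ok}_i$, $\quad\exists\mathit{lab}.\mathit{Inner}_i\sqcap\exists\mathit{ch}.\mathit{Ok}_1\sqcap\exists\mathit{ch}.\mathit{Ok}_2\sqsubseteq\mathit{Ok}_i$.
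- **(C3)** $\exists\mathit{lab}.\exists e_{s,5}.\mathit{On}\sqsubseteq\mathit{Acc}_s$, $\quad(\exists\mathit{lab}.\exists e_{s,s'}.\mathit{On})\sqcap\exists\mathit{ch}.\mathit{Acc}_{s'}\sqsubseteq\mathit{Acc}_s$, $\quad\mathit{Acc}_0\sqsubseteq\bot$.
- **(C4)** $K\sqsubseteq\mathit{True}$, $\quad K\sqsubseteq\mathit{Err}$, $\quad\mathit{Ok}_i\sqsubseteq\mathit{Err}$, $\quad\exists\mathit{lab}.\mathit{Err}\sqsubseteq\mathit{Err}$, $\quad\exists\mathit{ch}.\mathit{Err}\sqsubseteq\mathit{Err}$, $\quad\mathit{Err}\sqcap\exists\mathit{none}.\mathit{On}\sqsubseteq\bot$.
- **(C5)** $\mathit{Ok}_0\sqsubseteq\mathit{Goal}$, $\quad\exists\mathit{some}.\mathit{On}\sqsubseteq\mathit{Goal}$, $\quad\exists\mathit{some}.\mathit{On}\sqcap\exists\mathit{all}.\mathit{On}\sqsubseteq\bot$.

The individuals of $\mathcal A$ are $a$, the variables (including the letters) and the gates. The ABox contains

- the pair $\mathit{True}(y),\mathit{False}(y)$ for each variable $y$ that stands for a bit of $z$;
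- the pair $K_\ell(\ell),\mathit{False}(\ell)$ for each letter $\ell$;
- the wires from each gate to its inputs, using $\mathit{pos},\mathit{neg},\mathit{or},\mathit{and}_1,\mathit{and}_2$;
- $e_{s,s'}(\ell,g_{s,\ell,s'})$ for all letters $\ell$, all $s\le4$ and all $s'\le5$;
- $\mathit{none}(a,g_{\rm none})$, $\mathit{some}(a,g_{\rm some})$ and $\mathit{all}(a,g_{\rm all})$.

For a truth assignment $\nu$, let $\mathcal A_\nu$ keep all role assertions and one assertion from each pair: the first if the variable is true, and the second otherwise. It derives $\mathit{On}(g)$ exactly for the gates $g$ that are true under $\nu$. Since $\mathcal A$ has no $\mathit{lab}$- or $\mathit{ch}$-assertion, $\mathcal A_\nu$ is consistent. Each pair is inconsistent, so the sets $\mathcal A_\nu$ are exactly the repairs.

The observation is $\mathit{Ok}_0(a)$ for brave semantics and $\mathit{Goal}(a)$ for AR semantics. No repair entails $\mathit{Ok}_0(a)$, and a repair with all letters true does not entail $\mathit{Goal}(a)$. So both are abduction problems. Let $\Sigma=\{\mathit{lab},\mathit{ch}\}\cup N$. Every $\Sigma$-restricted hypothesis is non-trivial, so Claims 17 and 18 cover all variants.

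**Claim 17.** A clean tree yields a $\Sigma$-restricted conflict-confining hypothesis for both problems.

*Proof.* Name the root $a$ and use fresh individuals for the other nodes. Let $\mathcal H$ contain $\mathit{ch}(x,y)$ for each edge and $\mathit{lab}(x,\ell)$ for each node $x$ labelled $\ell$. Fix $\nu$, and let $z$ be the index it encodes.

In $\mathcal A_\nu\cup\mathcal H$, the assertion $\mathit{Acc}_s(x)$ is derived iff $\mathfrak A_z$ accepts, from state $s$, a downward path starting at $x$. The tree is clean, so $\mathit{Acc}_0$ is derived nowhere. If $g_{\rm none}$ is true, then no kind assertion is present, so neither $\mathit{Ok}_i$ nor $\mathit{Err}$ is derived anywhere. The gates $g_{\rm some}$ and $g_{\rm all}$ are never both true. Thus $\mathcal A_\nu\cup\mathcal H$ is consistent, and $\mathcal H$ is conflict-confining by Lemma 4(2).

If all letters are true, then (C2) derives $\mathit{Ok}_0(a)$, and hence $\mathit{Goal}(a)$ is derived. Otherwise $g_{\rm some}$ is true, which also gives $\mathit{Goal}(a)$. ◁

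**Claim 18.** Let $\mathcal H$ be a conflict-confining brave-hypothesis for $\mathit{Ok}_0(a)$, or a conflict-confining non-trivial AR-hypothesis for $\mathit{Goal}(a)$. Then there is a clean tree whose depth is at most three times the number of individuals in $\mathcal A\cup\mathcal H$.

*Proof.* Assume $\mathcal H\cap\mathcal A=\emptyset$. By Lemma 4(2), all sets $\mathcal A_\nu\cup\mathcal H$ are consistent.

One of them derives $\mathit{Ok}_0(a)$. For brave semantics this is the assumption. For AR semantics, make all letters true. Then $a$ satisfies $\exists\mathit{all}.\mathit{On}$, so by consistency it does not satisfy $\exists\mathit{some}.\mathit{On}$. As $\mathit{Goal}(a)\notin\mathcal H$, it must be derived from $\mathit{Ok}_0(a)$.

Next consider an assignment that makes all letters false. Then $a$ satisfies $\exists\mathit{none}.\mathit{On}$, so $\mathit{Err}(a)$ is not derived. By (C4), $\mathcal H$ therefore contains no kind assertion and no $\mathit{Ok}_i$-assertion for any individual reachable from $a$ along $\mathit{lab}$ and $\mathit{ch}$, including $a$ itself. Here we use that all $\mathit{lab}$- and $\mathit{ch}$-assertions belong to $\mathcal H$.

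Consequently, the derivation of $\mathit{Ok}_0(a)$ uses only (C2), role assertions of $\mathcal H$, and kind assertions $K_\ell(\ell)$ of $\mathcal A$. Unfold it, always using premises that were derived at an earlier stage. Label each application of (C2) with the letter whose kind it uses. The result is a tree, since $\ell_0$ is the only letter of side $0$.

Each node of this tree derives some $\mathit{Ok}_i(x)$, and $\mathcal H$ contains $\mathit{lab}(x,\ell)$ for its letter $\ell$. Edges of the tree correspond to $\mathit{ch}$-assertions of $\mathcal H$. No assertion $\mathit{Ok}_i(x)$ repeats along a branch, which gives the depth bound.

Suppose some $\mathfrak A_z$ accepted a downward path. For an assignment $\nu$ that encodes $z$, (C1) and (C3) would derive an $\mathit{Acc}_0$-assertion from $\mathcal A_\nu\cup\mathcal H$, contradicting consistency. So the tree is clean. ◁

Claims 16–18 prove hardness. For the lower bound in Corollary 12, take a deterministic machine of size polynomial in $n$ that runs through all $2^{2^n}$ binary tape contents before accepting. The ABox has size polynomial in $n$, and a hypothesis exists. By Claims 16 and 18, $\mathcal A\cup\mathcal H$ has at least $2^{2^n}/3$ individuals for every hypothesis $\mathcal H$ of the required kind. ∎

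### B.4 Proof of Theorem 13

**(1)** Let $\alpha=A(a)$. We claim that a non-trivial brave-hypothesis exists iff $\mathcal T$ has an axiom $C\sqsubseteq D$ such that $C$ is satisfiable and $A$ is a top-level conjunct of $D$ but not of $C$. This condition can be checked in polynomial time.

Given such an axiom, write $C$ as a tree-shaped ABox with root $a$ and otherwise fresh individuals. This ABox is consistent, omits $\alpha$ and entails $\alpha$.

Conversely, suppose a consistent subset of $\mathcal A\cup\mathcal H$ entails $\alpha$, where $\alpha\notin\mathcal H$. The subset does not contain $\alpha$, since otherwise $\mathcal K\models_{\rm brave}\alpha$. The step of its chase that adds $A(a)$ applies an axiom of the required form.

For hardness, we reduce from satisfiability of a concept name $B$, which is P-complete. Add $B\sqcap\mathit{Live}\sqsubseteq\mathit{Goal}$ and an unrelated conflict, all over new names, and observe $\mathit{Goal}(a)$.

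**(2)** A brave-hypothesis exists iff there are $\mathcal R_1\subseteq\mathcal A$ and a set $\mathcal H$ of admissible assertions such that $\mathcal R_1\cup\mathcal H$ is consistent and entails $\alpha$. By Lemma 10 with $m=1$, it suffices to try all subsets $\mathcal R_1$ and all sets $\mathcal H_s$. This takes exponential time. For a fixed TBox, $\mathcal H_s$ has polynomial size, and guessing $\mathcal R_1$ and $s$ gives membership in NP.

Given an $\mathcal{EL}_\bot$ TBox, a set $\Sigma$ of concept and role names and a concept name $B$, it is ExpTime-hard to decide whether some consistent ABox over $\Sigma$ entails $B(a)$ [1, 13]. Use the construction from (1) with the signature $\Sigma\cup\{\mathit{Live}\}\cup N$.

For NP-hardness, fix the TBox consisting of (C1) and $\exists\mathit{out}.\mathit{On}\sqcap\mathit{Live}\sqsubseteq\mathit{Goal}$. Encode a propositional formula as a circuit, as in Appendix B.3, and add $\mathit{out}(a,g)$ for its output gate $g$. A brave-hypothesis for $\mathit{Goal}(a)$ over $\{\mathit{Live}\}\cup N$ exists iff the formula is satisfiable. In both reductions, all hypotheses over the signature are non-trivial. ∎
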